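# Optimal scheduling of Markov-modulated many-server queues: the exact limit, its rate, and the value of observing the environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider discounted and ergodic scheduling of multiclass many-server queues in the averaged Halfin–Whitt regime, with rates modulated by a Markov chain of speed $n^\alpha$. Arapostathis, Das, Pang and Zheng asserted that the optimal values converge to those of a diffusion control problem with averaged coefficients. We show that the limit is instead given by a problem with one action for each state of the environment. This holds for every $\alpha>0$, even when the diffusion degenerates. In the nondegenerate case we obtain the sharp rate of convergence of the ergodic value, and determine exactly when the two problems have the same value. We also treat a hidden environment, for which the limit changes at $\alpha=2/3$ and at $\alpha=1$.

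## 1. Introduction

Asymptotically optimal scheduling of multiclass many-server queues was studied in [7] for the discounted cost and in [2] for the ergodic cost. A Markov-modulated single-server problem was treated in [10]. Arapostathis, Das, Pang and Zheng [4] introduced the modulated many-server model. Their Theorems 2.2 and 2.3 state that its optimal values converge to those of the *averaged problem*, in which every rate is replaced by its stationary mean.

For a fixed Lipschitz policy, steady-state approximations with error $n^{-(\alpha\wedge1)/2}$ were later obtained in [5]. For optimal values without modulation, see the logarithmic optimality gap in [6] and the nearly square-root rates for ergodic jump problems in [1]. We know of no published rate for the optimal value of the modulated model.

In this paper we correct and sharpen the limit theorems of [4]. The policies admitted there may depend on the current state of the environment. For instance, they may keep in queue whichever class is currently the most impatient. Such a correlation survives in the limit, so the Hamiltonian must be minimized first and averaged afterwards. We identify the limit under the standing assumptions of [4] alone (Theorem 2.1). For nondegenerate noise we prove a sharp rate for the ergodic problem (Theorem 2.2). We also show that, outside one explicit family, the averaged problem gives the right value only if the differences $\mu_i-\gamma_i$ between service and abandonment rates are unmodulated (Theorem 2.3). Finally, we consider a scheduler who cannot see the environment (Theorem 2.4). The averaged problem is then correct for $\alpha>1$.

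Actions that depend on a fast variable are familiar from singular perturbation theory [9, 17]. Averaged policies for a fast hidden environment appear in [13] for restless bandits. We use perturbed test functions as in [4, 5, 15, 17].

The main difficulty is that policies reacting to the environment can destabilize the limiting diffusion. Uniform moment bounds are therefore unavailable. For degenerate noise we use an asymptotic coupling, in the spirit of [14], to show that the ergodic value does not depend on the initial state. For the rate we correct the solution of the HJB equation to third order and join it to a Lyapunov function. The join rests on a gradient estimate at infinity.

### 1.1. Organization of the paper

Section 2 presents the model and the results. Section 3 gives drift estimates and identifies the ergodic value of the limit. The main theorems are proved in Section 4, and four technical lemmas in the appendices.

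### 1.2. Notation

We write $x\cdot y$ for the inner product, $x\circ y$ for the componentwise product and $|x|$ for the Euclidean norm. The unit vectors are $e_i$, and $e=(1,\dots,1)$. Put
$$s(x)=(e\cdot x)^+,\qquad \Psi_p(x)=(1+|x|^2)^{p/2},\qquad \mathbb U=\{u\in\mathbb R^d_+:e\cdot u=1\}.$$
Positive constants $c,C$ may change between occurrences, but do not depend on $n$, the state or the policy. Statements about the $n$th system are made for large $n$.

## 2. The Model and Control Problems

The $n$th system has $n$ servers and $d$ classes. Its environment $J^n$ is a stationary Markov chain on $\{1,\dots,K\}$ with irreducible generator $n^\alpha\mathcal Q$ and invariant law $\pi$. We write $g^\pi=\sum_k\pi_kg(k)$. With $\beta=\max\{1/2,1-\alpha/2\}$, let
$$N=n^\alpha,\qquad h=n^{-\beta},\qquad \delta=(nh)^{-1}=n^{-(\alpha\wedge1)/2},\qquad \omega=(N\delta^2)^{-1}.$$
Then $h\le\delta$, $nh^2\le1$ and $\omega\le1$. The following is the standing hypothesis of [4], and is assumed throughout.

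**Assumption 2.1.** The vectors of arrival, service and abandonment rates in state $k$ satisfy
$$\lambda^n(k)=n\lambda(k)+n^\beta\hat\lambda(k)+o(n^\beta),\quad \mu^n(k)=\mu(k)+\delta\hat\mu(k)+o(\delta),\quad \gamma^n(k)\to\gamma(k),$$
where $\lambda(k),\mu(k),\gamma(k)$ are positive. The loads $\rho_i=\lambda_i^\pi/\mu_i^\pi$ sum to one.

We put $\xi(k)=\mu(k)-\gamma(k)$ and $\zeta(k)=\lambda(k)-\rho\circ\mu(k)$, so that $\zeta^\pi=0$.

### 2.1. Scheduling policies

Let $X^n=X^n_0+A^n-S^n-R^n$ count the customers in the system, and let $Q^n$ count those in queue. A policy $Q^n$ is *admissible* if it is integer valued and progressively measurable for a filtration $(\mathcal F_t)$, and the following hold.

1. $0\le Q^n\le X^n$ and $e\cdot Q^n=(e\cdot X^n-n)^+$.
2. $J^n$ is an $(\mathcal F_t)$-Markov chain.
3. The counting processes $A_i^n,S_i^n,R_i^n$ have intensities $\lambda_i^n(J^n)$, $\mu_i^n(J^n)(X_i^n-Q_i^n)$ and $\gamma_i^n(J^n)Q_i^n$. They have no jumps in common with each other or with $J^n$.

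These are the preemptive, work-conserving policies of [4, Definition 2.1], whose filtration includes $J^n$. Nonanticipation is phrased there as independence of future increments from the past. We read this as a condition on the driving processes, since actual departures depend on the current state under every policy.

An admissible policy is *blind* if $Q_t^n$ is a measurable function of $t$, of the paths of $(A^n,S^n,R^n)$ up to $t$, and of an $\mathcal F_0$-measurable random seed.

Put $\hat X=h(X^n-n\rho)$ and $\hat Q=hQ^n$. We assume that $\hat X_0$ is deterministic and tends to $x$. For a fixed $m\ge1$, the costs are
$$\mathbb E\int_0^\infty \mathrm e^{-\vartheta t}|\hat Q_t|^m\,dt\quad(\vartheta>0),\qquad \limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T|\hat Q_t|^m\,dt\quad(\vartheta=0).$$
Their infima over admissible policies are denoted by $\hat V^n_\vartheta$, and over blind policies by $\check V^n_\vartheta$.

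### 2.2. The limiting controlled diffusions

Let $\Pi$ be the matrix with rows $\pi$, and let $\Upsilon=\int_0^\infty(\mathrm e^{t\mathcal Q}-\Pi)\,dt$. Matrices act on functions of $k$, and $\mathcal Q\Upsilon g=g^\pi-g$. Define
$$\Theta_{ij}=(\zeta_i\Upsilon\zeta_j+\zeta_j\Upsilon\zeta_i)^\pi,\qquad \Sigma^n=2nh^2\operatorname{diag}(\lambda^\pi)+\omega\Theta,\qquad \Sigma=\lim_n\Sigma^n.$$
The matrix $\Sigma$ is nondegenerate exactly when $\alpha\ge1$ or the vectors $\zeta(k)$ span $\mathbb R^d$. Let $\sigma=\Sigma^{1/2}$, $M=\operatorname{diag}(\mu^\pi)$ and $\ell=\hat\lambda^\pi-\rho\circ\hat\mu^\pi$.

Let $(\mathsf J_t)_{t\in\mathbb R}$ be a stationary chain with generator $\mathcal Q$. Given $\mathsf J$, let $\mathsf N$ consist of $2d$ independent Poisson point processes with intensities $\lambda_i(\mathsf J_t)$ and $\rho_i\mu_i(\mathsf J_t)$. We describe the scheduler's information by the $\sigma$-field $\mathcal Y$ generated on $(-\infty,0]$ by one of four *signals*:

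| $\mathcal Y$ | obs | rate | fil | av |
|---|---|---|---|---|
| signal | $\mathsf J$ | $(\lambda,\mu)(\mathsf J)$ | $\mathsf N$ | none |

Put $\xi_{\mathcal Y}=\mathbb E[\xi(\mathsf J_0)\mid\mathcal Y]$. The action set $\mathbb A=\mathbb A^{\mathcal Y}$ consists of all $v=(a,r)$ such that
$$a=\mathbb E[\xi(\mathsf J_0)\circ U],\qquad \mathbb E|U|^m\le r\le1$$
for some $\mathcal Y$-measurable $U\in\mathbb U$. This set is convex, and it is compact by weak compactness in $L^2$. We have $r\ge d^{-m/2}$, and Jensen's inequality gives $\mathbb A^{\rm av}\subset\mathbb A^{\mathcal Y}\subset\mathbb A^{\rm obs}$. For $y\in\mathbb R^d$ and $w\ge0$,
$$\min_{\mathbb A}(a\cdot y+wr)=\mathbb E\,\mathfrak g(\xi_{\mathcal Y};y,w),\qquad \mathfrak g(z;y,w):=\min_{u\in\mathbb U}\big[(z\circ u)\cdot y+w|u|^m\big].\tag{2.1}$$

A *control* is a nonanticipative $\mathbb A$-valued process, in the weak formulation. The dynamics and running cost are
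$$dX_t=\big(\ell-MX_t+s(X_t)a_t\big)dt+\sigma\,dW_t,\qquad \mathcal R(x,v)=r\,s(x)^m.\tag{2.2}$$
Let $\mathcal L_v$ be the generator and $\mathcal L_0=\frac12\sum\Sigma_{ij}\partial_{ij}$ its second-order part. The optimal values are $V_\vartheta^{\mathcal Y}(x)$, $\vartheta\ge0$. By Theorem 3.1 below, $V_0^{\mathcal Y}$ is a constant $\varrho^{\mathcal Y}$. The Hamiltonian is
$$H^{\mathcal Y}(x,y)=(\ell-Mx)\cdot y+\mathbb E\,\mathfrak g\big(\xi_{\mathcal Y};s(x)y,s(x)^m\big).$$
The problem "av" is the limiting problem of [4]. In the problem "obs", one chooses a point of $\mathbb U$ for each $k$.

### 2.3. The control problems with an observed environment

**Theorem 2.1.** For every $\alpha>0$ and $\vartheta\ge0$,
$$\lim_{n\to\infty}\hat V^n_\vartheta=V_\vartheta^{\rm obs}(x).$$

Let $\ell^n(k)=h(\lambda^n(k)-n\rho\circ\mu^n(k))-\delta^{-1}\zeta(k)$. By Assumption 2.1,
$$\varepsilon_n:=\delta+|\Sigma^n-\Sigma|+|(\ell^n)^\pi-\ell|+\max_k|\gamma^n(k)-\gamma(k)|\longrightarrow0.$$
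If the last two terms are $O(\delta)$, then $\varepsilon_n\asymp n^{-1/2}$ for $\alpha=1$, and $\varepsilon_n\asymp n^{-\min\{\alpha/2,\,1/2,\,|1-\alpha|\}}$ otherwise.

**Theorem 2.2.** If $\Sigma$ is nondegenerate, then
$$|\hat V_0^n-\varrho^{\rm obs}|\le C\varepsilon_n,$$
and a stationary Markov policy in $(X^n,J^n)$ is optimal up to $C\varepsilon_n$. For every $\alpha>0$ there is such a model, with $\lambda^n=n\lambda$, $\mu^n=\mu$ and $\gamma^n=\gamma$, in which $\hat V_0^n-\varrho^{\rm obs}\ge c\,\varepsilon_n$.

Let $\mathbb L=\mathbb Re$ if $\mu_1^\pi=\dots=\mu_d^\pi$, and $\mathbb L=\{0\}$ otherwise.

**Theorem 2.3.** Let $\Sigma$ be nondegenerate, $\vartheta\ge0$ and $x\in\mathbb R^d$.

1. $V_\vartheta^{\mathcal Y}(x)=V_\vartheta^{\rm av}(x)$ if and only if $\xi_{\mathcal Y}-\xi^\pi\in\mathbb L$ a.s. In particular, the limits asserted in [4] are correct if and only if $\xi(k)-\xi^\pi\in\mathbb L$ for every $k$. Sufficiency holds for any $\Sigma$.
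2. If $V_\vartheta^{\rm obs}(x)<V_\vartheta^{\rm av}(x)$, then also $V_\vartheta^{\rm obs}(x)<V_\vartheta^{\rm fil}(x)$.

**Remark 2.1.** For an explicit example, take $d=K=m=2$, $\alpha\ge1$, $\pi=(\frac12,\frac12)$, $\lambda_i^n=n/2$ and $\mu_i^n=1$. Let $\gamma^n(1)=(\frac32,\frac12)$ and $\gamma^n(2)=(\frac12,\frac32)$. In the averaged problem $e\cdot X$ is standard normal in steady state under every control, so $\varrho^{\rm av}=1/4$.

Now assign three quarters of the queue to the currently impatient class. Then $r=5/8$, and the restoring rate of $e\cdot X$ on the positive half-line is $5/4$. Integrating the piecewise Gaussian density gives $\varrho^{\rm obs}\le\sqrt5-2<1/4$.

The step that fails in [4] is in the proofs of Lemmas 4.1 and 4.5 there. It replaces $\mathbf 1\{J^n=k\}$ by $\pi_k$ in integrals that also contain the control.

### 2.4. The control problems with a hidden environment

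**Theorem 2.4.** For every $\vartheta\ge0$ we have $\lim_n\check V^n_\vartheta=V_\vartheta^{\mathcal Y}(x)$, with $\mathcal Y$ as follows.

1. $\mathcal Y={\rm obs}$ if $\alpha<2/3$. The same holds for all $\alpha<1$ if $\gamma(k)$ is a function of $(\lambda(k),\mu(k))$.
2. $\mathcal Y={\rm rate}$ if $2/3<\alpha<1$ and the restriction of $\mathcal Q$ to some level set of $k\mapsto(\lambda(k),\mu(k))$ is irreducible. A singleton level set suffices.
3. $\mathcal Y={\rm fil}$ if $\alpha=1$.
4. $\mathcal Y={\rm av}$ if $\alpha>1$.

**Remark 2.2.** All $\alpha$ are covered when the pairs $(\lambda(k),\mu(k))$ are distinct. We do not treat $\alpha\in[2/3,1)$ outside cases 1 and 2. We claim no rate for the discounted, hidden or degenerate problems.

## 3. Ergodic Properties

When $\hat Q=q$, the generator of $(\hat X,J^n)$ is $\mathcal A_q=\mathcal B_q+N\mathcal Q$. Here $\mathcal B_q$ moves $x$ to $x+he_i$ at rate $\lambda^n_i(k)$, and to $x-he_i$ at rate
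$$\nu_i=\mu_i^n(k)\big(n\rho_i+(x_i-q_i)/h\big)+\gamma_i^n(k)q_i/h.$$
With $b^n=\ell^n(k)-\mu^n(k)\circ x+(\mu^n-\gamma^n)(k)\circ q$, we have
$$h(\lambda^n-\nu)=\delta^{-1}\zeta+b^n,\qquad h^2(\lambda_i^n+\nu_i)=nh^2(\lambda_i+\rho_i\mu_i)+O(h\Psi_1).\tag{3.1}$$
If $\operatorname{Lip}_xg$ is the Lipschitz constant of $g$ on the unit ball around $x$, it follows that
$$|\mathcal B_qg|\le C(\delta^{-1}+\Psi_1)\operatorname{Lip}_xg.\tag{3.2}$$
Dynkin's formula holds for functions of polynomial growth, because $X^n\le X_0^n+A^n$.

The *safe rule* is a fixed feedback policy with $Q_i^n\le\lceil(X_i^n-n\rho_i)^+\rceil$ that does not use $J^n$. It exists because these bounds are at most $X^n_i$ and sum to at least $(e\cdot X^n-n)^+$. The *safe control* for (2.2) uses the deterministic vector $U=x^+/(e\cdot x^+)$ when $s(x)>0$. Its drift is Lipschitz.

**Lemma 3.1.** For $p\ge1$ let $\tilde\Psi_p=\Psi_p+\omega\delta\,(\Upsilon\zeta)(k)\cdot\nabla\Psi_p$. Then $\frac12\Psi_p\le\tilde\Psi_p\le2\Psi_p$, and
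$$\mathcal A_q\tilde\Psi_p\le C-c\Psi_p+C|q|^p,\qquad \mathcal L_v\Psi_p\le C-c\Psi_p+Cs^p.$$
The last terms can be omitted under the safe rule and the safe control, respectively.

*Proof.* We have $N\mathcal Q\tilde\Psi_p=-\delta^{-1}\zeta\cdot\nabla\Psi_p$. Apply (3.1) to $\Psi_p$ and (3.2) to the correction. This gives
$$\mathcal A_q\tilde\Psi_p=p\Psi_{p-2}\sum_ix_i\big(-\mu_i^nx_i+(\mu_i^n-\gamma_i^n)q_i\big)+O(\Psi_{p-1}),$$
and Young's inequality yields the general bound. Under the safe rule $0\le q_i\le x_i^++h$, so the $i$th summand is at most $-(\mu_i^n\wedge\gamma_i^n)x_i^2+Ch|x_i|$. The same computation applies to $\mathcal L_v$. ∎

Consequently, under every policy,
$$\mathbb E\Psi_p(\hat X_t)\le C\mathrm e^{Ct}\Psi_p(\hat X_0),\tag{3.3}$$
$$\mathbb E\int_0^T\mathrm e^{-\vartheta t}\Psi_m(\hat X_t)\,dt\le C\Psi_m(\hat X_0)+C\,\mathbb E\int_0^T\mathrm e^{-\vartheta t}(1+|\hat Q_t|^m)\,dt.\tag{3.4}$$
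The analogous bounds hold for (2.2). Thus every control of finite cost satisfies
$$\liminf_{T\to\infty}\mathrm e^{-\vartheta T}\mathbb E\Psi_m(X_T)=0\ \ (\vartheta>0),\qquad \liminf_{T\to\infty}\mathbb E\Psi_m(X_T)<\infty\ \ (\vartheta=0).\tag{3.5}$$
By Lemma 3.1 we can also fix $\epsilon_0>0$ such that, for $\epsilon\in\{\epsilon_0/2,\epsilon_0\}$,
$$|q|^m-\epsilon\mathcal A_q\tilde\Psi_m\ge c\Psi_m-C,\qquad \mathcal R-\epsilon\mathcal L_v\Psi_m\ge c\Psi_m-C.\tag{3.6}$$

**Remark 3.1.** Not every control is stable. Take $d=K=2$, $\pi=(\frac12,\frac12)$, $\mu(1)=(\frac74,\frac14)$, $\mu(2)=(\frac14,\frac74)$ and $\gamma_i\equiv\frac14$. With $U=e_{\mathsf J_0}$, the process $e\cdot X$ has drift $e\cdot\ell+\frac12e\cdot X$ when positive, and is transient.

For smooth $f$ define
$$[f](x)=\sup_{|x'-x|\le2}\Big(|\nabla f|+|D^2f|+\delta|D^3f|+\sum_{l=4}^7\delta^{l-3}|D^lf|\Big)(x').$$
The next lemma is proved in Appendix A.

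**Lemma 3.2.** There is a homogeneous third-order operator $\mathcal T$, with constant coefficients bounded in $n$, such that every smooth $f$ has a perturbation $f^\sharp(x,k)$ satisfying
$$\mathcal A_qf^\sharp=\mathcal L_0f+\delta\mathcal Tf+(\ell-Mx+\xi(k)\circ q)\cdot\nabla f+O(\varepsilon_n\Psi_2[f]),$$
$$|f^\sharp-f|\le C\omega\delta\big(|\nabla f|+\delta\Psi_1[f]\big),\qquad |\nabla(f^\sharp-f)|\le C\delta\Psi_1[f].$$

We use the following characterization of occupation measures [8, 16]. Suppose a probability measure $\varpi$ on $\mathbb R^d\times\mathbb A$ satisfies
$$\int\big[\mathcal L_vf(y)+\vartheta(f(x)-f(y))\big]\,\varpi(dy,dv)=0,\qquad f\in C_c^\infty(\mathbb R^d).\tag{3.7}$$
If $\vartheta>0$, some control from $x$ has cost $\vartheta^{-1}\int\mathcal R\,d\varpi$. If $\vartheta=0$, the feedback $y\mapsto\int v\,\varpi(dv\mid y)$ admits a stationary solution whose one-time law is the first marginal of $\varpi$. Relaxed controls are unnecessary here, since $\mathbb A$ is convex and (2.2) is affine in $v$.

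Let $\mathscr G$ be the set of solutions of (3.7) with $\vartheta=0$.

**Theorem 3.1.** For every $\Sigma$, $\mathcal Y$ and $x$, we have $V_0^{\mathcal Y}(x)=\varrho^{\mathcal Y}:=\min_{\varpi\in\mathscr G}\int\mathcal R\,d\varpi$.

*Proof.* Write $\varrho$ for the infimum. Under a control of finite cost, such as the safe one, the mean empirical measures are tight by (3.4). Their limit points lie in $\mathscr G$, so $\varrho\le V_0^{\mathcal Y}(x)<\infty$. Testing (3.7) with concave truncations of $\Psi_m$ gives $\int\Psi_m\,d\varpi\le C+C\int\mathcal R\,d\varpi$. Hence a minimizer $\varpi$ exists. It remains to prove $V_0^{\mathcal Y}(x)\le\varrho$.

*Case 1: $e\cdot\mathrm e^{-tM}\sigma z=0$ for all $t$ and $z$.* Under a constant control the noise does not affect $e\cdot X$, so we may compute its cost with $\sigma=0$.

Put $\kappa(a)=e\cdot M^{-1}a$. Let $(a^*,r^*)$ attain $\varsigma=\max_{\mathbb A}(1-\kappa(a))r^{-1/m}$. Deterministic $U$ show that $\varsigma>0$. The drift has mean zero under $\varpi$, so
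$$\kappa(\ell)\le\int(1-\kappa(a))\,s\,d\varpi\le\varsigma\varrho^{1/m}.$$
Let $s^*=\kappa(\ell)^+/(1-\kappa(a^*))$. Then $x^*=M^{-1}(\ell+s^*a^*)$ is an equilibrium for this action, with $s(x^*)=s^*$ and cost $(\kappa(\ell)^+/\varsigma)^m\le\varrho$. We show that it attracts all trajectories.

Let $U$ realize $(a^*,r^*)$, and put $z=M^{-1}\xi_{\mathcal Y}$. Permuting coordinates preserves $|U|$, so the maximizer can be chosen with $U$ and $z$ oppositely ordered. If $I=\{i:a_i^*>0\}$ is nonempty, Chebyshev's sum inequality and $\xi_i(k)^+<\mu_i(k)$ give
$$\sum_{i\in I}a_i^*/\mu_i^\pi=\mathbb E\sum_{i\in I}U_iz_i\le|I|^{-1}\sum_{i\in I}\mathbb Ez_i^+<1.$$
Put $w=X-x^*$ and $y=s(X)-s^*$. Then $\dot w=-Mw+ya^*$ and $y\,e\cdot w-y^2\ge0$. The coordinates with $a_i^*=0$ decay exponentially; let $w_0$ be their sum. For $\Phi=\frac12\sum_{a_i^*\ne0}w_i^2/|a_i^*|$ we obtain
$$\dot\Phi\le-\sum_{a_i^*\ne0}\frac{\mu_i^\pi w_i^2}{|a_i^*|}+y\Big(2\sum_{i\in I}w_i+w_0\Big)-y^2\le-c\Phi+Cw_0^2,$$
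by maximizing over $y$ and using the Cauchy–Schwarz inequality. Thus $w\to0$. (Quadratic Lyapunov functions for such drifts go back to [12].)

*Case 2: $g(t)=e\cdot\mathrm e^{-tM}\sigma z\not\equiv0$ for some $z$.* By analyticity we may assume $g>0$ on some interval $(0,t_0]$. The process $Y=e\cdot X$ is the unique solution of
$$Y_t=\varphi_x(t)+G_t+\int_0^t\big(e\cdot\mathrm e^{-(t-u)M}a_u\big)Y_u^+\,du,\tag{3.8}$$
where $\varphi_x(t)=e\cdot(\mathrm e^{-tM}x+\int_0^t\mathrm e^{-uM}\ell\,du)$ and $G_t=\int_0^te\cdot\mathrm e^{-(t-u)M}\sigma\,dW_u$. Shifting $W_t$ by $-Lzt$ lowers $G_t$ by $L\int_0^tg$. Taking $L$ large, the Cameron–Martin theorem gives
$$\mathbb P(G<\psi\text{ on }[0,t_0])>0\quad\text{for every continuous }\psi\text{ with }\psi(0)>0.\tag{3.9}$$
Take $\psi\le1$ with $\psi(t_0)$ very negative. Gronwall's inequality bounds the integral in (3.8) on this event, independently of $\psi$. Hence $\mathbb P(Y_{t_0}\le-1)$ is bounded below, uniformly over controls and over $x$ in a bounded set. By Lemma 3.1, the safe control therefore reaches some fixed compact set $D\subset\{e\cdot x\le-1\}$ a.s. from every initial state.

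Consider the stationary solution associated with $\varpi$. Its empirical measures and average costs converge a.s. by Birkhoff's theorem. The limit measures lie in $\mathscr G$, by the strong law for martingales. Their costs are thus at least $\varrho$ and have mean $\varrho$, so they equal $\varrho$ a.s. Stationarity also gives $\mathbb P(Y_0<0)>0$. Conditioning on $X_0$, we obtain a *reference system* started at some $x^*$ with $e\cdot x^*<0$, driven by a Brownian motion $W^*$, with average cost $\varrho$ a.s.

The Laplace transform of $g$ is a ratio $P_1/P_2$ of nonzero polynomials. Choose smooth functions $\psi_i$ that vanish near $0$, equal a polynomial times $\mathrm e^{-\mu_i^\pi t}$ on $[t_0,\infty)$, and solve $P_1(\frac d{dt})\psi_i=-\mathrm e^{-\mu_i^\pi t}$ there. Then
$$\theta_x=\sum_i(x_i-x_i^*)P_2(\tfrac d{dt})\psi_i\in L^2(\mathbb R_+),\qquad w_x:=\varphi_x-\varphi_{x^*}+g*\theta_x=0\ \text{ on }[t_0,\infty).$$
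The process $W=W^*+z\int_0^\cdot\theta_x$ is a Brownian motion under a measure equivalent to the original one on the whole time axis.

A *trial* from $x\in D$ runs the reference control with this noise. It succeeds if $G<-\varphi_x+\min\{0,w_x\}$ on $[0,t_0]$. By (3.9) and compactness, this has probability bounded below on $D$. On success, both solutions of (3.8) are negative on $[0,t_0]$ and have the same forcing afterwards. Their costs then coincide forever.

After a failure, return to $D$ with the safe control and try again. The resulting control has average cost $\varrho$ a.s.

To pass to expectations, switch permanently to the safe control at the first time $\tau$ when $\int_0^t\mathcal R=(\varrho+\epsilon)t+L$. For large $L$ we have $\mathbb P(\tau<\infty)\le\epsilon$. If $X^0$ solves (2.2) with $a=0$, variation of constants gives $|X_\tau|^m\le C|X_\tau^0|^m+C\int_0^\tau\mathcal R$. Also $\mathbb E\sup_{t\le T}|X_t^0|^m=o(T)$. By Lemma 3.1, the expected cost on $[\tau\wedge T,T]$ is at most $C\epsilon T+o(T)$. Hence $V_0^{\mathcal Y}(x)\le\varrho+C\epsilon$. ∎

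## 4. Asymptotic Optimality

### 4.1. Optimal solutions of the limiting problems

Let $\Omega=\{x:e\cdot x>0\}$. The following lemma is proved in Appendix A.

**Lemma 4.1.** Let $\Sigma$ be nondegenerate and $\vartheta\ge0$. There are $V\in C^2(\mathbb R^d)$ and a constant $\varrho$, with $\varrho=0$ if $\vartheta>0$, such that
$$\mathcal L_0V+H^{\mathcal Y}(x,\nabla V)=\vartheta V+\varrho,\qquad -\tfrac{\epsilon_0}2\Psi_m\le V\le C\Psi_m.\tag{4.1}$$
Take any such pair and any Borel minimizing selector $(a^*,r^*)$, with generator $\mathcal L^*$ and diffusion $X$.

1. The selector is optimal. We have $V=V_\vartheta^{\mathcal Y}$ if $\vartheta>0$, and $\varrho=\varrho^{\mathcal Y}$ if $\vartheta=0$. Moreover,
$$\mathrm e^{-\vartheta t}\,\mathbb E_x\Psi_m(X_t)\le C\mathrm e^{-ct}\Psi_m(x)+C.\tag{4.2}$$
2. $\nabla V$ and $D^2V$ have polynomial growth. The functions $y_i=\partial_iV$ lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfy, a.e.,
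$$(\mathcal L^*-\vartheta-\mu_i^\pi)y_i=-\eta,\qquad \eta:=\mathbf 1_\Omega\,\big(a^*\cdot\nabla V+mr^*s^{m-1}\big).\tag{4.3}$$
3. $|\nabla V|/\Psi_m\to0$ at infinity, and $V(te_i)\to\infty$ as $t\to\infty$.

*Proof of Theorem 2.3.* Suppose $\xi_{\mathcal Y}-\xi^\pi\in\mathbb L$. Replacing $U$ by $\mathbb EU$ does not increase $\mathbb E|U|^m$. If $\mathbb L=\{0\}$, it preserves $a$. Otherwise it preserves $e\cdot a$, and $e\cdot X$ depends on the control only through $e\cdot a$. This proves sufficiency.

Next suppose that $\mathbb A^{\mathcal Y'}\subset\mathbb A^{\mathcal Y}$ and that the two values agree at $x$. Let $V$ solve (4.1) for $\mathcal Y$, and apply Itô's formula along an optimal diffusion for $\mathcal Y'$. The difference of the values is at least the discounted or ergodic mean of the continuous function $(H^{\mathcal Y'}-H^{\mathcal Y})(\cdot,\nabla V)\ge0$. This diffusion is nondegenerate, and positive recurrent if $\vartheta=0$, so its occupation measure charges every ball. Therefore
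$$H^{\mathcal Y'}(\cdot,\nabla V)=H^{\mathcal Y}(\cdot,\nabla V)\quad\text{everywhere}.\tag{4.4}$$

For part 2, suppose that the values for $(\mathcal Y',\mathcal Y)=({\rm fil},{\rm obs})$ agree. The conditional law of $\mathsf J_0$ given the signal $\mathsf N$ is strictly positive when $(-1,0]$ contains no point. By (4.4), the concave function $p\mapsto\mathfrak g(\sum_kp_k\xi(k);s\nabla V,s^m)$ then meets its affine interpolant at an interior point of the simplex. It is therefore affine. So $V$ also solves (4.1) for "av", and the values for "obs" and "av" agree.

For necessity in part 1, take $\mathcal Y'={\rm av}$. By (4.4), $V$ solves the averaged equation. Since $|u|^m$ is strictly convex on $\mathbb U$, the minimizer $u(x)$ of that equation is unique and continuous on $\Omega$. By (4.4) it also attains $\mathfrak g(z;s\nabla V,s^m)$ for every $z$ in the support of $\xi_{\mathcal Y}$. Fix such a $z$, and put $\Delta=z-\xi^\pi$ and $O_i=\{x\in\Omega:u_i(x)>0\}$. The first-order conditions for the two minimizations give
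$$ms^{m-1}|u|^{m-2}u_i=(\eta-\xi_i^\pi y_i)^+\ \text{ on }\Omega,\qquad \Delta_iy_i=\Delta_jy_j\ \text{ on }O_i\cap O_j.\tag{4.5}$$

Each $O_i$ is nonempty. Otherwise $\eta\le\xi_i^\pi y_i$ on $\Omega$, and (4.3) gives
$$(\mathcal L^*-\vartheta-\gamma_i^\pi\mathbf 1_\Omega-\mu_i^\pi\mathbf 1_{\Omega^c})y_i\ge0.$$
The Itô–Krylov formula, (4.2) and $|y_i|\le C\Psi_m$ would then give $y_i\le0$. This contradicts $V(te_i)\to\infty$.

Call $i$ and $j$ adjacent if $O_i\cap O_j\ne\emptyset$. The open sets $O_i$ cover the connected set $\Omega$, so this graph is connected. By (4.3) and (4.5), $y_i$ cannot vanish on an open subset of $O_i$. Hence either $\Delta=0$ or all $\Delta_i\ne0$. Assume the latter. Applying (4.3) to the second identity in (4.5) yields
$$(\mu_i^\pi-\mu_j^\pi)\Delta_iy_i=(\Delta_i-\Delta_j)\eta\quad\text{on }O_i\cap O_j.$$
If $\Delta_i=\Delta_j$ for all adjacent pairs, it follows that all $\mu_i^\pi$ agree and $\Delta\in\mathbb L$.

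Suppose instead that $\Delta_i\ne\Delta_j$ for an adjacent pair. Then $\eta$ is a constant multiple of $y_i$ on $O_i\cap O_j$. Choose a maximal $I\supset\{i,j\}$ with $O=\bigcap_{l\in I}O_l\ne\emptyset$. On $O$ the support of $u$ is $I$, and by (4.5) $u$ is proportional to a fixed vector. So $u$ is constant on $O$, and $O$ is closed in $\Omega$. Hence $O=\Omega$, and $I$ contains every class.

Now (4.5) gives $y_l=c's^{m-1}/\Delta_l$ on $\Omega$, with $c'\ne0$. If $m>1$, then $\partial_jy_i=\partial_iy_j$ forces $\Delta_i=\Delta_j$, a contradiction. If $m=1$, then $y_i$ is a nonzero constant on $\Omega$, and $\eta=(\vartheta+\mu_i^\pi)y_i$ there. The representation $y_i(x)=\mathbb E_x\int_0^\infty\mathrm e^{-(\vartheta+\mu_i^\pi)t}\eta(X_t)\,dt$ then forces $X$ to spend no time outside $\Omega$. This contradicts nondegeneracy. ∎

### 4.2. Proof of the lower bounds

We prove Theorems 2.1 and 2.4 together. In this subsection and the next, "policy" and $\mathcal Y$ refer to the class and the $\sigma$-field in the statement being proved.

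Write $\hat Q_t=s(\hat X_t)U_t$ with $U_t\in\mathbb U$, where $U_t=e_d$ if the queue is empty. Put
$$v_t^n=(a_t^n,r_t^n)=\big(\xi(J_t^n)\circ U_t,\ |U_t|^m\big).$$
The next lemma is proved in Appendix B.

**Lemma 4.2.** Let $0\le\psi\in C_c^\infty$, $y\in\mathbb R^d$, $w\ge0$ and $t_1>0$. Uniformly over policies and $t\ge t_1$,
$$\mathbb E\big[\psi(\hat X_t)(a_t^n\cdot y+wr_t^n)\big]\ge\mathbb E\psi(\hat X_t)\,\min_{\mathbb A}(a\cdot y+wr)-o(1).$$

Take a subsequence of policies whose costs converge to a finite limit. If $\vartheta>0$, let $\varpi^n$ be the law of $(\hat X_t,v_t^n)$ averaged against $\vartheta\mathrm e^{-\vartheta t}dt$. If $\vartheta=0$, average uniformly over $[0,T_n]$, where $T_n\ge n$ is chosen so that the resulting mean cost exceeds the ergodic cost by at most $1/n$.

These measures are tight by (3.4). For $f\in C_c^\infty$, Lemma 3.2 gives $f^\sharp=f+o(1)$ and $\mathcal A_{\hat Q_t}f^\sharp=\mathcal L_{v_t^n}f+o(1)$, uniformly. By Dynkin's formula, every limit point $\varpi$ satisfies (3.7), although its action variable need not lie in $\mathbb A$.

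By Lemma 4.2 and convex separation, the conditional mean of the action given the state does lie in $\mathbb A$ a.e. Replacing the action by this mean changes neither (3.7) nor the cost. The lower bounds now follow from lower semicontinuity, using the characterization after (3.7) if $\vartheta>0$ and Theorem 3.1 if $\vartheta=0$. ∎

### 4.3. Proof of the upper bounds

The following lemma is also proved in Appendix B.

**Lemma 4.3.** Given $(a,r)\in\mathbb A$ and $\epsilon>0$, there are $v'=(a',r')\in\mathbb A$ with $|a'-a|\le\epsilon$ and $r'\le r+\epsilon$, and policies with the following property. If $\hat X_0\to x$, then for any initial state of the environment,
$$\Big(\hat X,\int_0^\cdot|\hat Q_t|^mdt\Big)\Rightarrow\Big(X,\int_0^\cdot\mathcal R(X_t,v')\,dt\Big),$$
where $X$ solves (2.2) with the constant control $v'$.

We first treat a finite horizon. Suppose a control from $x$ satisfies
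$$\mathbb E\Big[\int_0^T\mathrm e^{-\vartheta t}\mathcal R\,dt+C_1\mathrm e^{-\vartheta T}\Psi_m(X_T)\Big]<L.\tag{4.6}$$
We claim that, for large $n$, some policy satisfies the same inequality from every initial state near $x$ and every state of the environment.

Divide $[0,T]$ into $j$ intervals of length $\tau$. For continuous $f$ with $0\le f\le C\Psi_m$, define
$$\mathcal Sf(x)=\min_{v\in\mathbb A}\mathbb E_x^v\Big[\int_0^\tau\mathrm e^{-\vartheta t}\mathcal R(X_t,v)\,dt+\mathrm e^{-\vartheta\tau}f(X_\tau)\Big],$$
which is a function of the same kind. On each interval, replace the control by its average over the preceding one. These step controls converge in $L^2$ as $j\to\infty$, so their costs converge by Gronwall's inequality. Backward induction then gives $\mathcal S^j(C_1\Psi_m)(x)<L$ for some $j$.

For any such $f$ and any $\epsilon>0$, the $n$th system can achieve the one-step cost $\mathcal Sf+\epsilon\Psi_{m+1}$ from all states. Outside a large ball any policy does so, by (3.3). On the ball, finitely many actions $v'$ approximate the minimum. For each of them, Lemma 4.3 and (3.3) give uniform convergence of the expected cost. Concatenating $j$ steps produces an error of at most $C_Tj\epsilon\Psi_{m+1}$, which proves the claim.

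Let $\vartheta>0$. Choose $C_1$ so that the safe rule costs at most $C_1\Psi_m$. By (3.5), inequality (4.6) holds with $L=V_\vartheta^{\mathcal Y}(x)+\epsilon$ for some $T$ and some control. Use the claim up to time $T$, and the safe rule afterwards.

Let $\vartheta=0$. By Lemma 3.1 there are a closed ball $B$ and a constant $C_1$ such that the safe rule reaches $B$ with expected cost at most $C_1\Psi_m$. By Theorem 3.1 and (3.5), each point of $B$ satisfies (4.6) with $L=(\varrho^{\mathcal Y}+\epsilon)T$ for some $T$. Cover $B$ by finitely many of the resulting neighborhoods, with horizons $T_l$.

A cycle runs the corresponding policy for time $T_l$, and then the safe rule until the state is in $B$. Its conditional expected cost is at most $(\varrho^{\mathcal Y}+\epsilon)T_l$, and its length is at least $T_l$. Summing over the cycles begun before time $T$ bounds the expected cost on $[0,T]$ by $C+(\varrho^{\mathcal Y}+\epsilon)(T+\max_lT_l)$. Theorems 2.1 and 2.4 follow. ∎

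### 4.4. Proof of the rate for the ergodic problem

Write $\varepsilon=\varepsilon_n$. Let $(V,\varrho)$ solve (4.1) with $\vartheta=0$ and $\mathcal Y={\rm obs}$.

**Step 1: an approximate solution.** In this step, $O(\cdot)$ allows a fixed polynomial factor in $x$. Let $P_t$ be the heat semigroup of $\mathcal L_0$. By Lemma 4.1, $g=V-\mathcal L_0V$ is locally Lipschitz with a polynomially bounded gradient. Also $V=\int_0^\infty\mathrm e^{-t}P_tg\,dt$. Put
$$f_0=P_{\delta^2}V,\qquad f_1=\int_0^\infty t\,\mathrm e^{-t}\,\mathcal TP_{t+\delta^2}g\,dt,\qquad f=f_0+\delta f_1.$$
For $l\ge1$ we have $D^lP_tg=O(t^{-(l-1)/2}(1+t)^C)$. Integrating gives the following bounds.

- $D^lf_0$ is $O(1)$ for $l\le2$, $O(\log\frac1\delta)$ for $l=3$, and $O(\delta^{3-l})$ for $l\ge4$.
- $D^lf_1$ is $O(1)$ for $l\le1$, $O(\log\frac1\delta)$ for $l=2$, and $O(\delta^{2-l})$ for $l\ge3$.

Hence $[f]=O(1)$ and $|f-V|+|\nabla f-\nabla V|=O(\delta)$. Since $(1-\mathcal L_0)f_1=\mathcal Tf_0$, the logarithmic term cancels:
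$$\mathcal L_0f+\delta\mathcal Tf=P_{\delta^2}\mathcal L_0V+\delta f_1+\delta^2\mathcal Tf_1=\mathcal L_0V+O(\delta).$$

The function $\phi(x,k)=\mathfrak g(\xi(k);s\nabla V,s^m)$ has $\operatorname{Lip}_x\phi=O(1)$. Define $V^n=f^\sharp+N^{-1}\Upsilon\phi$. By Lemma 3.2, (3.2) and (4.1),
$$\mathcal A_qV^n+|q|^m=\varrho+\mathcal E+O(\varepsilon),\qquad \mathcal E:=(\xi(k)\circ q)\cdot\nabla V+|q|^m-\phi\ge0.\tag{4.7}$$
Moreover $V^n=V+O(\delta)$. A jump of $\hat X$ changes $V^n$ by at most $h(|\nabla V|+O(\delta))$. A jump of $J^n$ changes it by at most $C\omega\delta(|\nabla V|+O(\delta))$. The *greedy* action rounds the minimizing queue vector in $\phi$ to $h\mathbb Z_+^d$, preserving its sum. It has $\mathcal E=O(h)$.

**Step 2: a chain rule.** Fix $p\ge2$ so that all the polynomial factors above are at most $C\Psi_p$, and fix an integer $j\ge2p/m$. Let $D_n=\{\Psi_p\le1/\varepsilon\}$. On $D_n$ we have $\delta|x|\le\delta^{1/2}$, so the greedy action is feasible and $\hat X$ jumps at rate at most $Cn$.

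For a large constant $C_0$, the function $\Phi=V^n+\epsilon_0\tilde\Psi_m+C_0$ is comparable to $\Psi_m$ on the unit neighborhood of $D_n$. By Lemma 4.1,
$$\theta:=(|\nabla V|+\Psi_{m-1})/\Psi_m$$
is bounded and vanishes at infinity. On $D_n$, the two kinds of jump change $\Phi$ by at most $Ch\theta\Phi$ and $C\omega\delta\theta\Phi$. Recall that $nh^2\le1$ and $N(\omega\delta)^2\le1$. Thus, for $\chi$ with locally Lipschitz derivative,
$$|\mathcal A_q\chi(\Phi)-\chi'(\Phi)\mathcal A_q\Phi|\le C\theta^2\Phi^2\sup_{[\Phi/2,\,2\Phi]}|\chi''|\quad\text{on }D_n.\tag{4.8}$$

**Step 3: the lower bound.** Take $\chi(z)=\int_0^z(1-\varepsilon t^j)^+dt$. Since $\Phi^j\ge c\Psi_p^2$, the function $\chi(\Phi)$ is constant near the boundary of $D_n$. Extend it by that constant. Write $\chi'=\chi'(\Phi)$ on $D_n$ and $\chi'=0$ outside.

The right side of (4.8) is at most $C(1-\chi')\theta^2\Psi_m$, and $\chi'\varepsilon\Psi_p\le C(1-\chi')$. For $F=\chi(\Phi)-\epsilon_0\tilde\Psi_m$, (3.6) and (4.7) give
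$$\begin{aligned}\mathcal A_qF+|q|^m-\varrho&\ge\chi'\big(\mathcal A_qV^n+|q|^m-\varrho\big)+(1-\chi')\big(|q|^m-\epsilon_0\mathcal A_q\tilde\Psi_m-\varrho-C\theta^2\Psi_m\big)\\&\ge(1-\chi')\big((c-C\theta^2)\Psi_m-C\big).\end{aligned}$$
The last bracket is nonnegative outside a fixed ball. On that ball it is bounded, and $1-\chi'\le C\varepsilon$. Hence $\mathcal A_qF+|q|^m\ge\varrho-C\varepsilon$ for all states and actions. Since $F$ is bounded above, Dynkin's formula yields $\hat V_0^n\ge\varrho-C\varepsilon$.

**Step 4: the upper bound.** For the greedy action, (3.6) and (4.7) give $\mathcal A_q\Phi\le C-c\Phi$ on $D_n$. By (4.8), $F_1=V^n+\varepsilon\Phi^{j+1}$ therefore satisfies
$$\mathcal A_qF_1+|q|^m\le\varrho+\varepsilon\Phi^j\big(C-(c-C\theta^2)\Phi\big)\le\varrho+C\varepsilon\quad\text{on }D_n.$$
Let $F_2=C_2\tilde\Psi_m+C_3$. Choose $C_2$ so that $\mathcal A_qF_2+|q|^m\le0$ outside a fixed ball under the safe rule. Then choose $C_3$ so that $F_2>F_1$ on that ball. At points of $D_n$ with $\Psi_p\ge\varepsilon^{-2/3}$ we have $\varepsilon\Phi^j\ge c\varepsilon^{-1/3}$, and hence $F_1>F_2$.

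Set $F=F_1\wedge F_2$ on $D_n$ and $F=F_2$ elsewhere. Use the greedy action where $F<F_2$, and the safe rule otherwise. At each state, $F$ equals the selected $F_i$ and is at most that function at all neighboring states. Thus $\mathcal A_qF+|q|^m\le\varrho+C\varepsilon$ everywhere. Since $F$ is bounded below, this stationary Markov policy costs at most $\varrho+C\varepsilon$.

**Step 5: sharpness.** Take $d=1$, $m=8$, $\mu^n=\gamma^n=1$, $\pi=(\frac13,\frac23)$, $\mathcal Q=\Pi-I$ and $\lambda^n=n(1+\zeta)$, with $\zeta=(1,-\frac12)$. Then $\zeta^2=\frac12(1+\zeta)$, $\Sigma^n=2nh^2+\omega\ge\Sigma$ and $\varepsilon=\delta+\Sigma^n-\Sigma$.

The only policy is the safe rule. By Lemmas 3.1 and 3.2, the stationary law of $\hat X$ converges with all moments to the centered normal law of variance $\Sigma/2$. Let $\mathbb E$ denote stationary expectation, and put $\partial_hg=(g(\cdot+h)-g)/h$. The generator is $L+\delta^{-1}\zeta\partial_h+N\mathcal Q$, where
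$$Lg=nh^2g''-xg'+\tfrac h2xg''+O(h^2).$$
Stationarity applied to $\zeta g$ gives
$$\mathbb E[\zeta g]=\omega\delta^2\,\mathbb E[\zeta Lg]+\tfrac{\omega\delta}2\,\mathbb E[(1+\zeta)\partial_hg].$$
This is $O(\delta)$. Substituting the identity into itself twice yields
$$\mathbb E[\zeta g]=\tfrac{\omega\delta}2\,\mathbb E\big[\partial_hg+\tfrac{\omega\delta}2\partial_h^2g\big]+O(\delta^3).$$
Here $\frac\Sigma2V''-xV'+(x^+)^8=\varrho$. The Ornstein–Uhlenbeck representation of $V$ shows that its derivatives of orders $1$ to $8$ are positive and of polynomial growth. Apply stationarity to $V$, and use the last expansion with $g=\partial_hV$:
$$\hat V_0^n-\varrho=\tfrac12(\Sigma^n-\Sigma)\,\mathbb EV''+\tfrac h2\,\mathbb E[\hat XV'']+\big(\tfrac{\omega h}2+\tfrac{\omega^2\delta}4\big)\mathbb EV'''+O(\delta^2).$$
All three expectations have positive limits, the second by Gaussian integration by parts. Since $h=\delta$ for $\alpha\ge1$ and $\omega=1$ for $\alpha\le1$, the right side is at least $c\varepsilon$. This proves Theorem 2.2. ∎

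## Appendix A. Proofs of Lemmas 3.2 and 4.1

*Proof of Lemma 3.2.* Taylor's formula and (3.1) give
$$\mathcal B_qg=\sum_{i=1}^3\delta^{i-2}\mathcal D_ig+b^n\cdot\nabla g+O\big(\Psi_1(\delta|D^2g|+\delta^2|D^3g|+\delta^2|D^4g|)\big),$$
where the derivatives in the remainder are maximized within distance $h$ of $x$, and
$$\mathcal D_1=\zeta\cdot\nabla,\qquad \mathcal D_2=\frac{nh^2}2\sum_i(\lambda_i+\rho_i\mu_i)\partial_i^2,\qquad \mathcal D_3=\frac{h^2}{6\delta^2}\sum_i\zeta_i\partial_i^3.$$
Let $\mathcal C_0$ be the identity. For $l=1,2,3$, define $\mathcal G_l=\sum_{i=1}^l\mathcal D_i\mathcal C_{l-i}$ and $\mathcal C_l=\omega\Upsilon\mathcal G_l$. These operators are homogeneous of order $l$, with bounded coefficients depending only on $(n,k)$. Put
$$f^\sharp=\sum_{l=0}^3\delta^l\mathcal C_lf+N^{-1}\big(\Upsilon(\ell^n-\mu^n\circ x)\big)\cdot\nabla f.$$
The bounds on $f^\sharp-f$ follow from $N^{-1}=\omega\delta^2$.

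For $l\ge1$ we have $N\mathcal Q\,\delta^l\mathcal C_l=\delta^{l-2}(\mathcal G_l^\pi-\mathcal G_l)$. Adding the terms $\delta^{i+l-2}\mathcal D_i\mathcal C_lf$ with $i+l\le3$ leaves $\sum_{l=1}^3\delta^{l-2}\mathcal G_l^\pi f$. Here $\mathcal G_1^\pi=0$ and $\mathcal G_2^\pi=\frac12\sum\Sigma^n_{ij}\partial_{ij}$, and we set $\mathcal T=\mathcal G_3^\pi$.

The terms with $i+l\ge4$, the terms $\delta^lb^n\cdot\nabla\mathcal C_lf$ with $l\ge1$, and the Taylor remainders are all $O(\delta\Psi_1[f])$. Applying $N\mathcal Q$ to the last term of $f^\sharp$ replaces $\ell^n-\mu^n\circ x$ in $b^n$ by its $\pi$-average. Applying $\mathcal B_q$ to that term gives $O(\delta\Psi_2[f])$, by (3.2). Finally, replacing the coefficients by their limits costs $O(\varepsilon_n\Psi_1[f])$. ∎

*Proof of Lemma 4.1.* We use two results from [3, Sections 3.5–3.6]. They concern nondegenerate diffusions with compact action set, locally Lipschitz data, drift of linear growth and nonnegative cost. First, a finite discounted value is a $C^2$ solution of the HJB equation. Second, suppose that the cost tends to infinity uniformly in the action, and that some control has finite average cost. Then, along a sequence of discount rates tending to zero, the discounted values normalized at the origin converge locally uniformly to a $C^2$ solution of the ergodic equation that is bounded below.

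For $\vartheta>0$, the first result and the safe control give (4.1). For $\vartheta=0$, apply the second result to the cost $\mathcal R-\frac{\epsilon_0}2\mathcal L_v\Psi_m+C$, using (3.6). The solution $\tilde V$ is at most $C\Psi_m$, as one sees by running the safe control until it reaches a fixed ball. Take $V=\tilde V-\inf\tilde V-\frac{\epsilon_0}2\Psi_m$.

Interior $W^{2,p}$ estimates on balls of radius $1/\Psi_1(x)$, followed by Schauder estimates, give the polynomial bounds in part 2. Then $H^{\mathcal Y}(\cdot,\nabla V)$ is locally Lipschitz, so $V\in W^{3,p}_{\rm loc}$. At a.e. point, the gradient of this minimum equals the gradient with the minimizing action frozen. This gives (4.3).

By (3.6), $\Phi=V+\epsilon_0\Psi_m\asymp\Psi_m$ satisfies $(\mathcal L^*-\vartheta)\Phi\le C-c\Phi$. This proves (4.2). The rest of part 1 follows from Itô's formula, with (4.2) and (3.5) controlling the terminal terms.

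For part 3, consider the martingale
$$\mathcal M_t=\mathrm e^{-\vartheta t}V(X_t)-V(x)+\int_0^t\mathrm e^{-\vartheta u}(\mathcal R-\varrho)\,du=\int_0^t\mathrm e^{-\vartheta u}\nabla V(X_u)\cdot\sigma\,dW_u.$$
Fix $T\ge1$. Freeze the realized control path, and run it from $x$ with an independent Brownian motion $W'$. The resulting process satisfies $\sup_{[0,T]}|X'-X|\le C_T\sup_{[0,T]}|W'-W|$. By (4.1),
$$V(x)\le\mathbb E'\Big[\int_0^T\mathrm e^{-\vartheta u}\big(\mathcal R(X_u',v_u)-\varrho\big)\,du+\mathrm e^{-\vartheta T}V(X_T')\Big],$$
where $\mathbb E'$ integrates over $W'$ only. This bounds $-\mathcal M_T$ from above along each path. Using $|V|\le C\Psi_m$ and (4.2), we get
$$\mathbb E|\mathcal M_1|\le\mathbb E|\mathcal M_T|=2\,\mathbb E\mathcal M_T^-\le C_T\Psi_{m-1}(x)+C\mathrm e^{-cT}\Psi_m(x).$$
As $T$ is arbitrary, $\mathbb E|\mathcal M_1|=o(\Psi_m(x))$. Also $\mathbb E|\mathcal M_1|^3\le C\Psi_m(x)^3$. Interpolation and nondegeneracy give
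$$\mathbb E\int_0^1|\nabla V(X_u)|^2du\le C\,\mathbb E\mathcal M_1^2=o(\Psi_m(x)^2).$$
Apply the Itô–Krylov formula to (4.3) on $[0,t]$, and average over $t\in[0,1]$. This yields
$$|\nabla V(x)|\le C\,\mathbb E\int_0^1\big(|\nabla V|+\Psi_{m-1}\big)(X_u)\,du=o(\Psi_m(x)).$$

Finally let $x=te_i$. For $u\le1$ we have $\mathbb E[e\cdot X_u]\ge t-Cu(1+t)$, so the cost on $[0,1]$ is at least $ct-C$. From $\mathbb E\mathcal M_T=0$ and (4.2),
$$V(x)\ge ct-C-\varrho T-C\mathrm e^{-cT}\Psi_m(x).$$
Take $T=\sqrt t$. ∎

## Appendix B. Proofs of Lemmas 4.2 and 4.3

Let $\mathcal Y_\tau$ be generated by the signal on $(-\tau,0]$, and put $\xi_\tau=\mathbb E[\xi(\mathsf J_0)\mid\mathcal Y_\tau,\mathsf J_{-\tau}]$.

*Proof of Lemma 4.2.* We first show that $\xi_\tau\to\xi_{\mathcal Y}$ in $L^1$ as $\tau\to\infty$. This is immediate for "obs", and follows from mixing for "av". In the other cases we use the standard forgetting argument for filters [11, Section 4.3].

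Call an interval $[j,j+1]$ *quiet* if it contains no point of $\mathsf N$ (case "fil"), or if $\mathsf J$ stays in the irreducible level set (case "rate"). Given $\mathcal Y_\tau$, the process $\mathsf J$ is an inhomogeneous Markov chain. Across a quiet interval, its kernel is proportional to $P_{kk'}L(k')$. Here $L$ is the likelihood of the later signal, and $P$ is a fixed matrix that is strictly positive on the possible states. The kernel thus satisfies Doeblin's condition with constant $\min P/\max P$. The number of quiet intervals tends to infinity a.s., so $\xi_\tau-\mathbb E[\xi(\mathsf J_0)\mid\mathcal Y_\tau]\to0$. Martingale convergence gives the claim.

Approximating $\xi_{\mathcal Y}$ by a function of a fixed window and using mixing, we deduce from (2.1) that, for every $k$,
$$\mathbb E\big[\mathfrak g(\xi_\tau;y,w)\mid\mathsf J_{-\tau}=k\big]\longrightarrow\min_{\mathbb A}(a\cdot y+wr).\tag{B.1}$$

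Fix $\tau$ and put $t'=t-\tau/N$. The process $\psi(\hat X)$ makes jumps of size $O(h)$ at rate $O(n)$. Replacing $\psi(\hat X_t)$ by $\psi(\hat X_{t'})$ therefore costs $O(\tau\delta)$. We claim that, uniformly for bounded $\hat X_{t'}$,
$$\mathbb E[a_t^n\cdot y+wr_t^n\mid\mathcal F_{t'}]\ge\mathbb E\big[\mathfrak g(\xi_\tau;y,w)\mid\mathsf J_{-\tau}=k\big]\big|_{k=J^n_{t'}}-o(1).\tag{B.2}$$
For "obs" this follows from the definition of $\mathfrak g$. In the other cases the policy is blind. Identify $(t',t]$ with $(-\tau,0]$ by rescaling time. We modify the conditional law on this window by $o(1)$ in total variation, using (3.3).

- If $\alpha>1$, the expected number of queueing events is $O(n/N)$. We suppress them.
- If $\alpha=1$, the rescaled intensities of $(A^n,S^n,R^n)$ differ from those of $(\mathsf N,0)$ by $O(n^{-1/2}\Psi_1(\hat X))$. Coupling by thinning, we replace the former processes by the latter.
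- If $2/3<\alpha<1$, the expected number of abandonments is $O(n^{\beta-\alpha})=o(1)$, and we suppress them. We then replace $\lambda^n,\mu^n$ by $n\lambda,\mu$. This changes intensities of total size $O(n)$ by factors $1+O(\delta)$. The relative entropy is $O(n\delta^2/N)=O(n^{1-2\alpha})$, and Pinsker's inequality applies.

Under each modified law, the queueing events, and hence $U_t$, are conditionally independent of $\mathsf J_0$ given the signal and $\mathsf J_{-\tau}$. Conditioning on these proves (B.2). Now let $n\to\infty$, then $\tau\to\infty$, and use (B.1). ∎

*Proof of Lemma 4.3.* Let $U$ realize $(a,r)$. By conditioning and martingale convergence we may assume, up to an arbitrarily small error, that $U$ is

- a function of $\xi(\mathsf J_0)$ in case "obs";
- a function of finitely many values of the signal in case "rate";
- $\mathcal Y_\tau$-measurable for some $\tau$ in case "fil";
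- constant in case "av".

Mixing with $e/d$, we may also assume that its coordinates are bounded away from zero. Set $v'=\mathbb E(\xi(\mathsf J_0)\circ U,|U|^m)$.

Let $U_t^\circ$ be the same function evaluated on the past of $J^n$, or of $(A^n,S^n)$ in case "fil", on the time scale $1/N$. Use $e/d$ until enough history is available. The policy rounds $(e\cdot X_t^n-n)^+U_t^\circ$ to an integer vector with the same sum. It uses the safe rule if this vector is infeasible, which does not happen for bounded $\hat X$ and large $n$.

For blind policies with $\alpha<1$, we replace $J^n$ by an estimate. Choose $\tau_n$ with $N\tau_n\to0$ and $n\tau_n\to\infty$. If $\alpha<2/3$, then $\beta>\alpha$, and we also require $n^\beta\tau_n\to\infty$. At each multiple of $\tau_n$, estimate $\lambda_i,\mu_i,\gamma_i$ by dividing the increments of $A_i^n,S_i^n,R_i^n$ over the last block by $n\tau_n$, $\int(X_i^n-Q_i^n)$ and $\int Q_i^n$, respectively. Select the state whose rates are nearest to these estimates, ignoring $\gamma$ if $\alpha\ge2/3$.

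Under any policy, $\hat X+\omega\delta(\Upsilon\zeta)(J^n)$ has drift $b^n$, predictable quadratic variation of rate $O(\Psi_1(\hat X))$, and jumps $O(\delta)$. By (3.3), $\hat X$ is tight with continuous limits.

For fixed $t>0$, the environment is constant on $[t-2\tau_n,t]$ with probability tending to one. The compensated arrival and service counts on a block are $O_P(\sqrt{n\tau_n})$, and their denominators are of order $n\tau_n$. So the estimates of $\lambda$ and $\mu$ are consistent. The compensated abandonment counts are $O_P(\sqrt{n^\beta\tau_n})$. On $\{s(\hat X_t)>\epsilon'\}$ their denominators are of order $n^\beta\tau_n$, because the coordinates of $U$ are bounded below. So for $\alpha<2/3$ the estimate of $\gamma$ is consistent on this event, for each $\epsilon'>0$. In all cases,
$$\hat Q_t-s(\hat X_t)U_t^\circ\to0\quad\text{in probability}.$$

Put $v_t^\circ=(\xi(J_t^n)\circ U_t^\circ,|U_t^\circ|^m)$. For $t_1<t$ we have $\mathbb E[v_t^\circ\mid\mathcal F_{t_1}]\to v'$ in probability. This follows from mixing of $J^n$, together with the thinning coupling above in case "fil". Hence $\int_0^t(v_u^\circ-v')\,du\to0$ in $L^2$.

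Since $\hat X$ is tight with continuous limits, $v^\circ$ may be replaced by $v'$ in time integrals against continuous functions of $\hat X$. This identifies the limit of the cost. With Lemma 3.2, it also shows that every limit of $\hat X$ solves the martingale problem for $\mathcal L_{v'}$. That problem is well posed, because the drift is Lipschitz. ∎
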